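\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}

\newtheorem*{conj}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Locally homogeneous minimal submanifolds of Euclidean and hyperbolic space in codimension two}
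\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small
\noindent{\bf Abstract} We prove that a locally homogeneous minimal submanifold of Euclidean or hyperbolic space is totally geodesic if its first normal spaces have dimension at most two. Nothing is assumed about its dimension or completeness. This completes the proof of Di Scala's conjecture in codimension two.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 53C42, 53C40, 53C30.

\smallskip
\noindent{\bf Keywords:} Minimal submanifold, locally homogeneous manifold, first normal space, Killing field.
}
\end{quote}

\section{Introduction}

A Riemannian manifold $M^n$ is \emph{locally homogeneous} if any two of its points have neighborhoods related by an isometry taking one point to the other. It is \emph{homogeneous} if these isometries can be chosen to be global. Let $\Q_c^N$ be the simply connected space form of curvature $c$. A submanifold of $\Q_c^N$ is \emph{extrinsically homogeneous} if it is an orbit of a group of ambient isometries. The intrinsic notions are weaker, since an isometry of $M^n$ need not preserve the second fundamental form.

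Minimal orbits in Euclidean space and in hyperbolic space are totally geodesic, by work of Di Scala \cite{DS1} and of Di Scala and Olmos \cite{DO}. This fails in complex hyperbolic space, where the minimal orbits were recently classified \cite{CD}. The following intrinsic version was proposed in \cite{DS2} for $c=0$, and is stated for $c\le0$ in \cite{GV}.

\begin{conj}
If $M^n$ is locally homogeneous or Einstein and $c\le 0$, then every minimal isometric immersion $f:M^n\to\Q_c^{n+p}$ is totally geodesic.
\end{conj}

The conjecture is known for surfaces \cite{Bry}, for K\"ahler manifolds when $c=0$ \cite{DS2}, and for Einstein manifolds when $p=2$ \cite{Mat} (see also \cite{Fr}). The closest result to ours is due to Guimar\~aes and Van der Veken \cite{GV}. They proved it when $p=2$, $c<0$, $n\ge5$ and $M^n$ is homogeneous. Their proof rests on the work of de Castro and Noronha \cite{CN1,CN2} on homogeneous submanifolds of codimension two, which requires relative nullity of codimension at least five. We remove the restriction on $n$, allow $c=0$, and make the hypothesis local. We also replace the codimension by the dimension of the first normal space, that is, of the span of the values of the second fundamental form at a point.

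\begin{maintheorem}
Let $f:M^n\to\Q_c^N$, $c\le0$, be a minimal isometric immersion of a locally homogeneous manifold. If the first normal spaces of $f$ have dimension at most two, in particular if $N\le n+2$, then $f$ is totally geodesic.
\end{maintheorem}

Together with \cite{Mat}, this proves the whole conjecture for $p\le2$. One ingredient holds in every codimension and strengthens the theorems of \cite{DS1,DO}. Let $\mathfrak g$ be the algebra of Killing fields of a connected transitive Lie group $G$ of isometries of $M^n$. Let $\mathfrak h_f\subset\mathfrak g$ be the subalgebra of those $Y$ for which $df(Y)$ is the restriction of an ambient Killing field.

\begin{theorem}\label{thm:sym}
Let $f:M^n\to\Q_c^N$ be a minimal isometric immersion of a homogeneous manifold with trivial relative nullity. If $c=0$, then $\mathfrak h_f=0$. If $c<0$, then $\mathfrak h_f$ has codimension at least two in $\mathfrak g$.
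\end{theorem}

As in \cite{GV}, we first dispose of the relative nullity by means of the splitting tensor. As in \cite{CN1,CN2}, we then use flat bilinear forms to compare $f$ with its compositions with isometries of $M^n$. From there on the argument is different. We bound the dimension of the set of solutions of the Gauss equation, and for $n\ge4$ this bound forces more symmetry than Theorem~\ref{thm:sym} and its proof allow. For $n=3$ that set may have dimension three and the prolonged equations may be singular. There we use formal solutions and real algebra to produce a global immersion, which has either too many symmetries or a cocompact lattice of symmetries.

We do not settle the conjecture when the first normal spaces have dimension three or more. In that case the Gauss equation has too many solutions for our dimension count.

Section~\ref{sec:pre} fixes notation and collects the results that we quote. Section~\ref{sec:proof} contains the proofs.

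\section{Preliminaries}\label{sec:pre}

Manifolds are connected. We rescale so that $c\in\{0,-1\}$ and view $\Q_c^N$ inside a vector space $\mathbb V$. Thus either $\Q_0^N=\mathbb V=\R^N$, or $\Q_{-1}^N=\Hy^N$ is the hyperboloid in Lorentz space $\mathbb V=\R^{N,1}$. We fix a point $p_0\in\Q_c^N$.

Let $f:M^n\to\Q_c^N$ be a minimal isometric immersion with second fundamental form $\alpha$ and shape operators $A_\xi$. Then
\begin{equation}\label{eq:hess}
\Hess f=\alpha-c\la\,,\ra f,\qquad \Delta f=-cnf .
\end{equation}
In particular, $f$ is real analytic if $M^n$ is locally homogeneous. For an orthonormal normal frame $\{\xi_a\}$, the Gauss equation gives
\[
P:=(n-1)c\,\Id-\Ric=\sum_a A_{\xi_a}^2 .
\]
The tensor $P$ is intrinsic, and its kernel is the relative nullity of $f$. If $P>0$, then $\Ric<0$, and every Killing field $Y$ satisfies Bochner's formula
\begin{equation}\label{eq:boch}
\tfrac12\Delta|Y|^2=|\nabla Y|^2-\Ric(Y,Y)\ge\la PY,Y\ra .
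\end{equation}
On a homogeneous manifold, a bounded function with $\Delta u\ge\kappa u$ for a constant $\kappa>0$ is nonpositive, by the Omori--Yau maximum principle \cite{Yau}. Hence bounded solutions of $\Delta u=nu$ vanish.

We shall use the following results.

\begin{theorem}[\cite{Bry}, see also \cite{DS2}]\label{thm:surf}
A minimal surface of constant curvature in $\Q_c^N$, $c\le0$, is totally geodesic.
\end{theorem}

\begin{theorem}[\cite{Spi}]\label{thm:spiro}
A locally homogeneous manifold with $\Ric\le0$ is locally isometric to a homogeneous manifold.
\end{theorem}

\begin{theorem}[\cite{MP,Mil}]\label{thm:three}
A simply connected homogeneous three-manifold with $\Ric<0$ is a non-unimodular Lie group with a left-invariant metric. Such a group has no cocompact discrete subgroup.
\end{theorem}

\begin{theorem}[\cite{DO}]\label{thm:irr}
No proper subalgebra of $\mathfrak{so}(N,1)$ acts irreducibly on $\R^{N,1}$.
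\end{theorem}

A symmetric bilinear map $\beta:T\times T\to W$ into a space with a nondegenerate inner product is \emph{flat} if $\la\beta(X,Y),\beta(Z,U)\ra$ is totally symmetric. We need only a special case of the Main Lemma on such maps.

\begin{theorem}[\cite{dCD}, {\cite[Chapter 4]{DT}}]\label{thm:flat}
If $\beta$ is flat, its values span $W$ and $\dim W\le4$, then $\{X:\beta(X,\cdot)=0\}$ has codimension at most $\dim W$.
\end{theorem}

\begin{theorem}[\cite{GN}]\label{thm:GN}
If the Hessian determinant of a form in at most four variables vanishes identically, then the form depends on fewer variables after a linear change of coordinates.
\end{theorem}

From real algebra \cite{BCR} we use three facts. First, by the Tarski--Seidenberg principle, a first-order statement with real parameters that holds over $\R$ holds over every real closed extension. Second, by the Artin--Lang theorem, if $\mathcal B$ is a finitely generated $\R$-subalgebra of an ordered field and $b\in\mathcal B$ is positive, then $\varepsilon(b)>0$ for some $\R$-algebra homomorphism $\varepsilon:\mathcal B\to\R$. Third, a real formal power series that is algebraic over the polynomials converges.

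We identify symmetric endomorphisms with symmetric bilinear forms, and write $\odot$ for the symmetric product. For a plane $\Pi$ in a Euclidean space, $S_0\Pi$ is the two-dimensional space of traceless symmetric endomorphisms with image in $\Pi$. For a symmetric $3$-tensor $C$ we put $C(X)=C(X,\cdot,\cdot)$.

\begin{lemma}\label{lem:cubic}
Let $L$ be a space of traceless symmetric endomorphisms of $\R^n$, $n\ge3$, with $\dim L\le2$ and no common kernel. If $C$ is a symmetric $3$-tensor with $C(X)\in L$ for all $X$, then $C=0$.
\end{lemma}

\begin{proof}
The map $X\mapsto C(X)$ has rank at most two, so $C$ is a harmonic cubic on a plane $\Pi$. If $C\neq0$, the tensors $C(X)$ fill $S_0\Pi$. Then $L=S_0\Pi$, which has a common kernel.
\end{proof}

A \emph{horospherical translation} with center $\ell$, where $\ell$ is a future lightlike vector, is an element of $\mathfrak{so}(N,1)$ of the form
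\[
K_u v=\la v,u\ra\ell-\la v,\ell\ra u,\qquad u\perp\ell .
\]
Every nilpotent element of $\mathfrak{so}(N,1)$ has this form. A nonzero translation has no zeros in $\Hy^N$.

\begin{lemma}\label{lem:horo}
Let $f:M^n\to\Hy^N$ be minimal, and assume that $P>0$ has constant eigenvalues. Let $\mathfrak n$ be a $k$-dimensional space, $k\ge1$, of horospherical translations with center $\ell$ that are tangent to $f$, and let $D$ be the distribution they span. Then there are a normal field $\eta$ of constant length $a>0$ and a nowhere vanishing tangent field $Z\perp D$ such that
\[
\alpha(X,Y)=\la X,Y\ra\eta\quad\text{for } Y\in D,\qquad A_\eta Z=a^2Z .
\]
In particular, $k\le n-2$.
\end{lemma}

\begin{proof}
Put $h=-\la f,\ell\ra>0$ and $\eta=\ell^\perp/h$. Let $df(Y)=K_uf=\la f,u\ra\ell+hu$. This vector is tangent, so $u^\perp=-\la f,u\ra\eta$. Hence
\[
\alpha(X,Y)=\la df(X),u\ra\ell^\perp-\la df(X),\ell\ra u^\perp=\la X,Y\ra\eta .
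\]
Thus $PY=|\eta|^2Y$, and $a=|\eta|$ is a positive constant. From $\ell=-df(\nabla h)+h\eta+hf$ and \eqref{eq:hess} we get
\[
|\nabla h|^2=(1-a^2)h^2,\qquad \Hess h=h(\Id-A_\eta).
\]
Since $\Delta h=nh$, the function $h$ is not constant, so $a<1$ and $Z=\nabla h$ has no zeros. Differentiating the first identity gives $A_\eta Z=a^2Z$. Also $Z\perp D$, because $K_u\ell=0$. Finally, the traceless operator $A_\eta$ has the eigenvalue $a^2$ with multiplicity at least $k+1$, so $k+1<n$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first reduce to $P>0$ and codimension two, and then prove Theorem~\ref{thm:sym}. After a study of the Gauss equation, we treat $n\ge4$ and $n=3$ separately.

\subsection{Reduction to trivial relative nullity and codimension two}

The next statement is a local counterpart of \cite[Proposition 3.1]{GV}.

\begin{proposition}\label{prop:null}
Let $f:M^n\to\Q_c^N$ be minimal, and assume that $P\neq0$ has constant eigenvalues. If $c=-1$, then $P>0$. If $c=0$, then $f$ is locally a cylinder over a minimal immersion with trivial relative nullity.
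\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic in a leaf of $\ker P$, and let $C_0$ be the splitting tensor of $\ker P$ in the direction $\gamma'(0)$. In parallel frames along $\gamma$, the shape operators restricted to $(\ker P)^\perp$ satisfy $A_\xi(t)=A_\xi(0)\Theta(t)^{-1}$ for small $t$, where
\[
\Theta(t)=\Id-tC_0\quad(c=0),\qquad \Theta(t)=\cosh t\,\Id-\sinh t\,C_0\quad(c=-1);
\]
see \cite[Chapter 7]{DT}. Hence $P(t)^{-1}=\Theta(t)P(0)^{-1}\Theta(t)^{T}$ on $(\ker P)^\perp$. Taking traces, $\Theta(t)$ has constant length for the Euclidean norm $\|S\|^2=\tr(SP(0)^{-1}S^T)$.

If $c=-1$, the coefficients of $e^{2t}$ and $e^{-2t}$ give $\Id-C_0=\Id+C_0=0$, which is impossible. If $c=0$, the coefficient of $t^2$ gives $C_0=0$. So the splitting tensor vanishes, and $f$ is locally a cylinder \cite[Chapter 7]{DT}.
\end{proof}

\begin{proposition}\label{prop:red}
Let $f:M^n\to\Q_c^N$, $n\ge3$, be minimal, and assume that $P>0$ has constant eigenvalues. If the first normal spaces have constant dimension $s\le2$, then $s=2$ and $f(M^n)$ lies in a totally geodesic $\Q_c^{n+2}$.
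\end{proposition}

\begin{proof}
Let $\zeta$ be a normal field with $A_\zeta=0$. By the Codazzi equation, $C=\la\nabla\alpha,\zeta\ra$ is a symmetric $3$-tensor, and $C(X)=-A_{\nabla_X^\perp\zeta}$. Lemma~\ref{lem:cubic} gives $C=0$. So the first normal bundle is parallel, and the codimension reduces to $s$ \cite[Chapter 2]{DT}.

If $s=1$, the principal curvatures are constant, since their squares are the eigenvalues of $P$. By Cartan \cite{Car}, there are at most two distinct ones, and if there are two, their product is $-c\ge0$. Minimality then gives $P=0$, a contradiction.
\end{proof}

\subsection{Killing fields induced by the ambient space}

In this subsection $M^n$ is homogeneous, $o\in M^n$ is a base point, $P>0$, and the codimension is arbitrary.

\begin{proposition}\label{prop:limit}
Let $f:M^n\to\Hy^N$ be a minimal isometric immersion. Then there are a minimal isometric immersion $f':M^n\to\Hy^N$ and a space $\mathfrak n$, possibly zero, of horospherical translations with a common center and tangent to $f'$, such that
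\[
\codim\mathfrak h_f\ge n-\dim\mathfrak n .
\]
\end{proposition}

\begin{proof}
Give the set of minimal isometric immersions $M^n\to\Hy^N$ the topology of smooth convergence on compact sets. The group $G\times\mathrm{Iso}(\Hy^N)$ acts on it. The immersions with $f(o)=p_0$ form a compact subset, because they are locally uniformly bounded solutions of $\Delta f=nf$. By Zorn's lemma, every orbit closure contains a minimal nonempty closed invariant set.

The span of $f(M^n)$ is nondegenerate. Therefore $Y\in\mathfrak h_f$ if and only if
\[
\la df(Y)(x),f(y)\ra+\la f(x),df(Y)(y)\ra=0\quad\text{for all }x,y .
\]
So $\dim\mathfrak h_f$ is upper semicontinuous, and we may replace $f$ by any element of its orbit closure. Choose one whose span has least dimension, and decrease $N$ so that this span is $\mathbb V$. Then pass to a minimal set $\mathcal X$ in its orbit closure. Every $f\in\mathcal X$ spans $\mathbb V$, and $N>n$.

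Every invariant upper semicontinuous integer-valued function on $\mathcal X$ is constant. In particular, $\dim\mathfrak h_f$ is constant. The ambient fields corresponding to $\mathfrak h_f$ thus form a subalgebra $\mathfrak k_f\subset\mathfrak{so}(N,1)$ that depends continuously on $f\in\mathcal X$. It is not transitive on $\Hy^N$.

\emph{Step 1: each $\mathfrak k_f$, $f\in\mathcal X$, annihilates a lightlike vector.} The condition is closed and invariant, so it suffices to verify it for one element of $\mathcal X$. Suppose that it fails for $f$.

We claim that $\mathfrak k_f$ preserves a nonzero spacelike subspace $W$. By Theorem~\ref{thm:irr}, it preserves a proper subspace. If that subspace is nondegenerate, the claim follows. Otherwise $\mathfrak k_f$ preserves a lightlike line $\R\ell$, and $K_0\ell=\ell$ for some $K_0\in\mathfrak k_f$. Let $\ell'$ be an eigenvector of $K_0$ with eigenvalue $-1$, and put $F=\{\ell,\ell'\}^\perp$. The stabilizer of $\R\ell$ is $(\R\oplus\mathfrak{so}(F))\ltimes F$, where $F$ acts by translations. The eigenvalues of $\operatorname{ad}K_0$ have real part $0$ on the first factor and $1$ on the second. Hence $\mathfrak k_f$ is the sum of a subalgebra of the first factor and a subspace $F_0\subset F$. Since $\mathfrak k_f$ is not transitive, $F_0\ne F$, and we can take $W=F\cap F_0^\perp$.

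The projection of $f$ to $W$ is a nonzero solution of $\Delta u=nu$, so it is unbounded. Acting by the group, we obtain $f_j\in\mathcal X$ with $f_j(o)=p_0$, and $\mathfrak k_{f_j}$-invariant spacelike subspaces $W_j$, such that the projection $w_j$ of $p_0$ to $W_j$ has length $t_j\to\infty$. The vectors $\ell_j=w_j/t_j^2$ satisfy $\la\ell_j,p_0\ra=1$ and $\la\ell_j,\ell_j\ra=t_j^{-2}$. Along a subsequence, $f_j\to f_\infty\in\mathcal X$ and $\ell_j$ tends to a lightlike vector $\ell$.

Let $K\in\mathfrak k_{f_j}$. The vector $K(p_0-w_j)$ is orthogonal to $W_j$ and to the timelike vector $p_0-w_j$, so $|Kw_j|\le|Kp_0|$. Also $Kw_j\perp p_0$. Thus $K\ell_j$ lies in $p_0^\perp$ and has length at most $|Kp_0|/t_j^2$. In the limit, $\mathfrak k_{f_\infty}\ell=0$.

\emph{Step 2: conclusion.} Let $f\in\mathcal X$ and $\mathfrak k_f\ell=0$. Choose $F$ as above, so that $\mathfrak k_f\subset\mathfrak{so}(F)\ltimes F$. The form $-\tr K^2$ is nonnegative on $\mathfrak k_f$. Its kernel $\mathfrak n_f$ consists of the translations $K_u$ with $u$ in a subspace $F_0\subset F$. The dimension of $\mathfrak n_f$ is upper semicontinuous, hence constant on $\mathcal X$, and so $\mathfrak n_f$ varies continuously. By compactness and invariance, there is a constant $\kappa$ with
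\[
\operatorname{dist}\big(Kf(x),\mathfrak n_ff(x)\big)^2\le-\kappa\tr K^2\qquad(f\in\mathcal X,\ K\in\mathfrak k_f,\ x\in M^n).
\]
Now $Kf(x)\in F\oplus\R\ell$, and $K_uf(x)\equiv-\la f(x),\ell\ra u$ modulo $\ell$. So the distance on the left is the length of the projection of $Kf(x)$ to $F\cap F_0^\perp$. This projection is a bounded solution of $\Delta u=nu$, and therefore vanishes.

Thus the values of $\mathfrak h_f$ at a point span a space of dimension $\dim\mathfrak n_f$, while those of $\mathfrak g$ span a space of dimension $n$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
For $c<0$, combine Proposition~\ref{prop:limit} and Lemma~\ref{lem:horo}, noting that $n\ge2$. For $c=0$, let $df(Y)=Kf+w$ with $K$ skew-symmetric and $w$ constant. Then $\frac12\Delta|Y|^2=|K\circ df|^2$ is bounded. By \eqref{eq:boch}, $|Y|$ is bounded, and then $Y=0$ by the maximum principle.
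\end{proof}

\subsection{The solutions of the Gauss equation}

Let $M^n$, $n\ge3$, be homogeneous with $P>0$, and put $T=T_oM$. A \emph{Gauss pair} is a pair $\alpha=(A,B)$ of traceless symmetric endomorphisms of $T$ which, viewed as an $\R^2$-valued form, satisfies the Gauss equation. Since $A^2+B^2=P$, the Gauss pairs form a compact set, and $A$ and $B$ have no common kernel. For $v\in\C^2$ we write $A_v=v_1A+v_2B$. All inner products are extended complex bilinearly.

The tensor
\[
Q=A\otimes A+B\otimes B
\]
determines the pair up to $O(2)$. Let $\mathcal G$ be the semialgebraic set of these tensors, and put $L(Q)=\spa\{A,B\}$. The difference of two elements of $\mathcal G$ is a totally symmetric traceless $4$-tensor.

\begin{lemma}\label{lem:quartic}
Let $q\ne0$ be a totally symmetric traceless $4$-tensor on $T$. Put $E(q)=\spa\{q(X,Y,\cdot,\cdot)\}$, and let $\Pi$ be the orthogonal complement of $\{X:q(X,\cdot,\cdot,\cdot)=0\}$. If $\dim E(q)\le4$, then one of the following holds.
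\begin{enumerate}[\rm(i)]
\item $\Pi$ is a plane and $q=B_1\otimes B_1-B_2\otimes B_2$ for a basis $B_1,B_2$ of $S_0\Pi$.
\item $\dim E(q)=4$ and $\dim\Pi\le4$.
\end{enumerate}
If $\dim\Pi=4$, then $\Pi$ is a commutative associative algebra with unit. Its algebra $\mathcal C$ of multiplication operators contains a complex structure, and $E(q)=S\,\mathcal C$ for an invertible $S\in E(q)$.
\end{lemma}

\begin{proof}
Put $\beta(X,Y)=q(X,Y,\cdot,\cdot)$. The rule $\la\beta(X,Y),\beta(Z,U)\ra=q(X,Y,Z,U)$ defines a nondegenerate inner product on $E(q)$ for which $\beta$ is flat. By Theorem~\ref{thm:flat}, $\dim\Pi\le\dim E(q)$.

Suppose that equality holds. By Theorem~\ref{thm:GN}, there is $X_0\in\Pi$ such that $S=\beta(X_0,X_0)$ is nondegenerate on $\Pi$. Then $\beta(X_0,\cdot):\Pi\to E(q)$ is an isomorphism. Define a commutative product with unit $X_0$ by $\beta(X_0,YZ)=\beta(Y,Z)$. Since $S((YZ)U,V)=q(Y,Z,U,V)$, the product is associative, and $\beta(X_0,Y)=S(Y\,\cdot,\cdot)$.

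Because $q$ is traceless, an orthonormal basis of $\Pi$ satisfies $\sum e_i^2=0$. Hence the algebra has no homomorphism onto $\R$. It is therefore a product of local algebras with residue field $\C$, and it contains a square root of $-1$. In particular, $\dim\Pi$ is even.

So $\dim\Pi\ge3$ implies (ii). If $\dim\Pi\le2$, then $q$ is a nonzero harmonic binary quartic, and (i) holds.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $\dim L(Q)=1$ for some $Q\in\mathcal G$, then $\mathcal G=\{Q\}$. If $n\ge4$ and $E=\sum_{Q\in\mathcal G}L(Q)$, then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $\mathcal G$ is a point.
\item $\mathcal G$ is a circle, and $E=\R A\oplus S_0\Pi$ for a plane $\Pi$ and an operator $A$ that is injective on $\Pi^\perp$.
\item $n=4$, $\dim\mathcal G\le2$, and there is a complex structure $J$ on $T$ such that $SJ$ is symmetric for all $S\in E$.
\end{enumerate}
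In cases {\rm(2)} and {\rm(3)}, no $L(Q)$ is spanned by the real and imaginary parts of a complex symmetric form of rank at most two.
\end{lemma}

\begin{proof}
Let $Q\ne\tilde Q$ be elements of $\mathcal G$ and put $q=\tilde Q-Q$. Since $E(q)\subset L(Q)+L(\tilde Q)$, Lemma~\ref{lem:quartic} applies.

Suppose that $q$ is of type (i). As $Q+q$ is positive semidefinite, $L(Q)$ meets $S_0\Pi$ nontrivially. It is not contained in $S_0\Pi$, because $n\ge3$. After a rotation, $B\in S_0\Pi$ is nonzero and $A\notin S_0\Pi$. Then
\begin{equation}\label{eq:circle}
\tilde Q=A\otimes A+\tilde B\otimes\tilde B,\qquad \tilde B\in S_0\Pi,\quad|\tilde B|=|B| ,
\end{equation}
and all tensors of this form belong to $\mathcal G$. In type (ii) we have $E(q)=L(Q)\oplus L(\tilde Q)$. In both types $\dim L(Q)=2$, which proves the first assertion.

Let $n\ge4$, and suppose that all differences are of type (i). Fix $Q$. If two different planes occurred in \eqref{eq:circle}, their sum would be $T$, hence direct. The two resulting elements of $\mathcal G$ would then differ by a tensor of type (ii). So (1) or (2) holds.

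Now let $q=\tilde Q-Q$ be of type (ii). Then $\Pi=T$ and $n=4$. Any complex structure $J\in\mathcal C$ acts on $E(q)$ by $S\mapsto SJ$, and hence on $E(q)\otimes E(q)$. It acts as $-1$ on totally symmetric tensors. Therefore
\[
H:=Q+J\cdot Q=\tilde Q+J\cdot\tilde Q .
\]
The range $L(Q)+L(Q)J$ of $H$ thus contains $L(\tilde Q)$. It follows that $H$ is positive definite and that
\begin{equation}\label{eq:notinv}
L(Q)J\ne L(Q)\quad\text{for every complex structure }J\in\mathcal C .
\end{equation}

We show that $E(q)$ depends only on $Q$. The elements $S^{-1}A$ and $S^{-1}B$ of $\mathcal C$ have no common kernel, so they generate the unit ideal. After a rotation $A$ is invertible, $E(q)=A\,\mathcal C$, and $t=A^{-1}B\in\mathcal C$. The space
\[
\mathcal T=\{U\in\operatorname{End}T: AU\text{ and }BU\text{ are symmetric and traceless}\}
\]
contains $\mathcal C$, and its elements commute with $t$. By \eqref{eq:notinv}, $\R[t]$ is not isomorphic to $\C$. So either $\dim\R[t]=4$ or $t$ has a real eigenvalue.

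In the first case the commutant of $t$ has dimension four. In the second case we may assume that $B$ is singular. Its kernel is $J$-invariant, so $B$ has rank two. The map $U\mapsto BU$ sends $\mathcal T$ to $S_0(\operatorname{Im}B)$, and $U\mapsto AU$ embeds the kernel of this map in $S_0(A\ker B)$. In both cases $\dim\mathcal T\le4$. Hence $\mathcal C=\mathcal T$ and $E(q)=A\mathcal T$ are determined by $Q$.

If an element of $\mathcal G$ differs from $Q$ by a tensor of type (i), then in \eqref{eq:circle} we have $S_0\Pi=\spa\{B,BJ\}\subset E(q)$. We conclude that $E=E(q)$, and that $Q'+J\cdot Q'=H$ for every $Q'\in\mathcal G$.

Use $H$ and $J$ to identify $E$ with $\C^2$. A tensor $Q'$ of rank two with $Q'+J\cdot Q'=H$ is the orthogonal projection onto a Lagrangian plane. These projections form a connected analytic three-manifold whose affine hull has dimension six. On the other hand, a totally symmetric $q'\in E\otimes E$ is determined by $q'(X_0,X_0,X_0,\cdot)$, since elements of $\mathcal C$ can be moved between its arguments. So $\mathcal G$ lies in an affine subspace of dimension at most four. It is thus contained in a proper analytic subset of the three-manifold, and (3) follows.

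Finally, let $L(Q)$ be spanned by the real and imaginary parts of a form $\phi$ of rank at most two. As there is no common kernel, $n=4$ and $\phi$ is a nondegenerate $(2,0)$-form for a complex structure $J_0$. All nonzero elements of $L(Q)$ are then invertible, so type (i) does not occur at $Q$. Type (ii) would give $J_0\in\mathcal C$, against \eqref{eq:notinv}. Hence $\mathcal G=\{Q\}$.
\end{proof}

From now on we assume that Gauss pairs exist and that $A$ and $B$ are linearly independent for each of them. The derivative of the Gauss equation is a linear system for $\nabla\alpha$, with right-hand side given by $\nabla R$. Its homogeneous part is the following system for an $\R^2$-valued traceless symmetric $3$-tensor $C=(C_1,C_2)$:
\begin{equation}\label{eq:lin}
\begin{split}
&\la\alpha(Y,Y'),C(X,V,V')\ra+\la\alpha(V,V'),C(X,Y,Y')\ra\\
&\qquad=\la\alpha(Y,V'),C(X,V,Y')\ra+\la\alpha(V,Y'),C(X,Y,V')\ra .
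\end{split}
\end{equation}

\subsection{The submanifold has dimension at least four}

\begin{lemma}\label{lem:symbol}
Let $n\ge4$. If $C$ solves \eqref{eq:lin} and $C_1(X),C_2(X)\in E$ for all $X$, then $C=0$.
\end{lemma}

\begin{proof}
In case (1) of Lemma~\ref{lem:gauss}, apply Lemma~\ref{lem:cubic}.

In case (2), write $C_a(X)\equiv\theta(X)A$ modulo $S_0\Pi$. For $W\in\Pi^\perp$, the expression $\theta(X)\la AW,Y\ra$ is symmetric in $X$ and $Y$. Since $A(\Pi^\perp)$ has dimension at least two, $\theta=0$. So $C_1$ and $C_2$ are harmonic cubics on $\Pi$. Let $U$ be a null line in $\Pi\otimes\C$, and put $D=\bar U\oplus(\Pi^\perp\otimes\C)$. In case (3), let $U$ be the $i$-eigenspace of $J$, and put $D=\bar U$.

In both cases $C=C^++\overline{C^+}$, where $C^+$ vanishes whenever an argument lies in $D$. Taking $X\in U$ and $Y,Y'\in D$ in \eqref{eq:lin}, we get $\la\alpha(Y,Y'),C^+(X,V,V')\ra=0$. Thus, if $C\ne0$, some $A_v\ne0$ vanishes on $D\times D$.

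In case (2), $D$ is a hyperplane. In case (3), $A_v$ also vanishes on $U\times\bar U$. Either way, $A_v$ has rank at most two. It is not a multiple of a real form, since a traceless element of $E\otimes\C$ vanishing on $D\times D$ and on $\bar D\times\bar D$ is zero. So its real and imaginary parts span $L(Q)$, contradicting Lemma~\ref{lem:gauss}.
\end{proof}

\begin{proposition}\label{prop:four}
Let $M^n$, $n\ge4$, be simply connected and as above. Then no open subset of $M^n$ has a minimal isometric immersion into $\Q_c^{n+2}$.
\end{proposition}

\begin{proof}
Let $f$ be such an immersion. The space $E$ is defined by the curvature tensor, so it extends to a $G$-invariant bundle containing the shape operators of $f$. Hence $\nabla_X\alpha$ is determined modulo $E\otimes\R^2$ by $X$ and $\alpha$, bilinearly. Together with the derivative of the Gauss equation, this is a linear system for $\nabla\alpha$. It has trivial kernel by Lemma~\ref{lem:symbol}. Solving it by least squares gives $\nabla\alpha=\Phi(\alpha)$, where $\Phi$ is invariant and real analytic near the set of Gauss pairs.

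Along a geodesic, $\alpha$, $f$ and a parallel adapted frame therefore satisfy an analytic system of ordinary differential equations. This has two consequences. First, $f$ is determined up to congruence by its tensor $Q$ at one point. Second, as the Gauss pairs form a compact set, every germ of $f$ extends analytically to a ball of fixed radius. So $f$ extends to $M^n$.

Let $G_f$ be the closed subgroup of those $g\in G$ for which $f\circ g$ is congruent to $f$. Its Lie algebra is $\mathfrak h_f$. Sending $g$ to the tensor $Q$ of $f\circ g$ at $o$ gives an injective analytic map $G_f\backslash G\to\mathcal G$. Therefore
\[
\codim\mathfrak h_f\le\dim\mathcal G\le2 .
\]
This contradicts Theorem~\ref{thm:sym}, unless $c=-1$ and we are in case (3) of Lemma~\ref{lem:gauss}.

In that case Proposition~\ref{prop:limit} and Lemma~\ref{lem:horo} give a Gauss pair $(A,B)$ and a plane $D\subset T$ with $A|_D=a\,\Id$, $a>0$, and $B|_D=0$. As $B$ is traceless and nonzero, $D=\ker B$, so $D$ is $J$-invariant. For a unit vector $Y\in D$ we obtain
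\[
a|JY|^2=\la AJY,JY\ra=-\la AY,Y\ra=-a ,
\]
a contradiction.
\end{proof}

\subsection{The submanifold has dimension three}

\begin{lemma}\label{lem:three}
If $n=3$, then $\dim\mathcal G\le3$. Moreover, for each Gauss pair, either \eqref{eq:lin} has only the zero solution, or there are nonzero $z\in T\otimes\C$ and $v\in\C^2$ with $\la z,z\ra=0$ and $A_vz=0$ such that every solution has the form $\operatorname{Re}(\mu\,z^3\otimes v)$ with $\mu\in\C$.
\end{lemma}

\begin{proof}
Consider the map $(A,B)\mapsto A^2+B^2$ from $\R^{10}$ to $\R^6$. If a Gauss pair is a critical point, there is a symmetric $\Lambda\neq0$ such that $\Lambda S+S\Lambda$ is a multiple of $\Id$ for all $S\in L(Q)$. In an eigenbasis of $\Lambda$, this says that $\lambda_iS_{ii}$ is independent of $i$, and that $(\lambda_i+\lambda_j)S_{ij}=0$ for $i\ne j$.

If $\Lambda$ has rank one, the traceless solutions $S$ have a common kernel. If $\Lambda$ has rank two, or is invertible with no two opposite eigenvalues, they form at most a line. In the remaining case $\tr\Lambda^{-1}\ne0$, so the diagonal of $S$ vanishes. A plane of solutions then exists only if $\Lambda$ is proportional to $\diag(1,1,-1)$. Thus at a critical point
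\begin{equation}\label{eq:kron}
L(Q)=\{e\odot u:u\perp e\}
\end{equation}
for a unit vector $e$, and $Q$ is determined by $e$ and $P$. The regular Gauss pairs lie in a four-manifold on which $O(2)$ acts freely. Hence $\dim\mathcal G\le3$.

Regard each $C_a$ as a map $T\times T\to T$. Contracting \eqref{eq:lin} shows that $\la AC_1(X,Y)+BC_2(X,Y),Z\ra$ is skew-symmetric in $Y,Z$. It is also symmetric in $X,Y$, so it vanishes:
\begin{equation}\label{eq:braid}
AC_1+BC_2=0 .
\end{equation}

Suppose that $L(Q)$ contains an invertible element, say $A$, and put $t=A^{-1}B$. Then $C_1=-tC_2$. The complex traceless symmetric $3$-tensors $C'$ for which $tC'$ is symmetric form a $t$-invariant space $\mathcal K$, which contains $C_2$. An eigenvector of $t$ in $\mathcal K$, with eigenvalue $\tau$, takes values in $\ker(B-\tau A)$. This kernel is a line $\C z$. Indeed, a traceless form of rank one is the square of a null vector, and its real and imaginary parts have a common kernel.

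The eigenvector is therefore a multiple of $z^3$, and $z$ is null. Hence $\tau$ is not real, and $\tau,\bar\tau$ are simple eigenvalues of $t$ on $T\otimes\C$. It follows that $\mathcal K=0$ or $\mathcal K=\spa\{z^3,\bar z^3\}$. The assertion holds with $v=(-\tau,1)$.

Suppose now that all elements of $L(Q)$ are singular. In a suitable orthonormal basis, $A$ is a multiple of $e_1\odot e_2$. The identity $\det(sA+B)=0$ gives $B_{33}=B_{13}B_{23}=0$. Say $B_{23}=0$. Then $B_{13}\ne0$, as there is no common kernel, and $\det B=\tr B=0$ gives $B_{11}=B_{22}=0$. So \eqref{eq:kron} holds with $e=e_1$.

By \eqref{eq:braid}, $C_1$ and $C_2$ take values in $e^\perp$. Hence $C=\operatorname{Re}(z^3\otimes v')$, where $z$ is a fixed null vector orthogonal to $e$. Now \eqref{eq:braid} reads $A_{v'}z=0$, which confines $v'$ to a complex line.
\end{proof}

In the second alternative of the lemma, the argument of Proposition~\ref{prop:four} does not extend a local immersion. We therefore work with power series.

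By Theorem~\ref{thm:three}, we may take $M^3=G$ to be a simply connected non-unimodular Lie group with identity $o$. Fix a left-invariant orthonormal frame $X_1,X_2,X_3$. For a word $I=i_1\cdots i_k$, put $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. For $Y\in T_oG$, let $Y^R$ be the right-invariant field with value $Y$ at $o$. It is a Killing field, and it commutes with the $X_i$.

Let $\mathcal O$ be the ring of formal power series at $o$. An element $b\in\mathcal O$ amounts to the linear form $D\mapsto Db(o)$ on the algebra of left-invariant differential operators.

A \emph{formal solution} is an element $f\in\mathcal O\otimes\mathbb V$ with $f(o)=p_0$ that satisfies the equations of a minimal isometric immersion into $\Q_c^5$. Let $\mathcal F$ be the set of formal solutions, with the topology of coefficientwise convergence. For $f\in\mathcal F$, the vectors $X_If(o)$ with $1\le|I|\le2$ span $\mathbb V$, because $A$ and $B$ are independent. Let $\mathcal A_f\subset\mathcal O$ be the $\R$-algebra generated by the \emph{Gram entries} $\la X_If,X_{I'}f\ra$, where $|I|,|I'|\ge1$. It is stable under the $X_i$.

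\begin{lemma}\label{lem:formal}
The set $\mathcal F$ is compact. For each $f\in\mathcal F$, the following hold.
\begin{enumerate}[\rm(a)]
\item $\mathcal A_f$ is algebraic over the field $\R(Q)$ generated by the components of the tensor $Q$ of $f$. In particular, its transcendence degree $d(f)$ is at most three.
\item The components of $f$ lie in a finitely generated $\R$-subalgebra $\mathcal B$ of the fraction field of $\mathcal O$ that is stable under the $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_k=\sum_{|I|=k}\la X_If,X_If\ra$, so that $s_1=3$. Since $\Delta f=-3cf$, the vector $\Delta X_If$ is a constant linear combination of derivatives of $f$ of order at most $|I|+1$. By induction, $\Delta^{k-1}s_1-2^{k-1}s_k$ is a constant linear combination of terms $\la X_If,X_{I'}f\ra$ with $|I|,|I'|\le k$ and $|I|+|I'|<2k$.

Suppose that the derivatives of order less than $k$ at $o$ are bounded on $\mathcal F$, where $k\ge2$. Then $s_k(o)$ is bounded by an affine function of the norm of the $k$th derivatives. If $c=-1$, the timelike components $\la X_If,f\ra(o)$ with $|I|=k$ are bounded, as one sees by differentiating $\la f,f\ra=-1$. So the $k$th derivatives are bounded too. Since $\mathcal F$ is closed, it is compact.

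Order the fraction field of $\mathcal O$, and let $\mathbb K$ be its real closure. The derivations $X_i$ extend to $\mathbb K$, and the statements of Lemma~\ref{lem:three} hold over real closed fields. We claim that, in any orthonormal normal frame over $\mathbb K$, the components of $\nabla\alpha$ are algebraic over $\R(A,B)$. This is clear if \eqref{eq:lin} has only the zero solution.

Otherwise choose $z$ and $v$ as in Lemma~\ref{lem:three}, algebraic over $\R(A,B)$. Let $e$ be a real unit vector orthogonal to $z$. Since $A_v$ is traceless and annihilates $z$, we have $A_v=z\odot(\lambda z+\lambda' e)$. Here $\lambda'\ne0$, because $A$ and $B$ have no common kernel. Hence $v$ and $\bar v$ are independent, $A_v$ vanishes on $z^\perp\times z^\perp$, and $A_{\bar v}(z,e)\neq0$.

Differentiate $A_vz=0$ in the direction $z$ and pair the result with $y\in z^\perp$. Since $\nabla_zz\perp z$, the linear form $y\mapsto\la\nabla\alpha(z,z,y),v\ra$ on $z^\perp$ is a multiple of $A_{\bar v}(z,\cdot)$. Thus
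\[
\la\nabla\alpha(z,z,z),v\ra\,A_{\bar v}(z,e)=\la\nabla\alpha(z,z,e),v\ra\,A_{\bar v}(z,z).
\]
A tensor $C=\operatorname{Re}(\mu z^3\otimes v)$ satisfies this linear equation only if $\mu=0$. Indeed, $C(z,z,e)=0$, while $\la C(z,z,z),v\ra=\frac12\bar\mu\la z,\bar z\ra^3\la v,\bar v\ra$. So $\nabla\alpha$ is the unique solution of a linear system whose coefficients are algebraic over $\R(A,B)$. This proves the claim.

For (a), let $\mathbb F$ be the algebraic closure of $\R(Q)$ in $\mathbb K$, and choose the normal frame so that $A$ and $B$ have entries in $\mathbb F$. By the claim, $X_iQ$ has components in $\mathbb F$, so $\mathbb F$ is stable under the $X_i$. Comparing $X_iA$ with $\nabla\alpha$ shows that the normal connection form has coefficients in $\mathbb F$. By the formulas of Gauss and Weingarten, all $X_If$ with $|I|\ge1$ have coordinates in $\mathbb F$ in the adapted frame. Hence $\mathcal A_f\subset\mathbb F$. Since $Q$ is a $\mathbb K$-point of $\mathcal G$, the transcendence degree of $\R(Q)$ is at most $\dim\mathcal G\le3$.

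For (b), let $j^kf$ denote the components of the derivatives of $f$ of order at most $k$. By the claim, $j^3f$ is algebraic over $\R(j^2f)$. Therefore $\R(j^3f)$ is stable under the $X_i$. Take $\mathcal B=\R[j^3f,1/\delta]$, where $\delta\in\R[j^3f]$ is a common denominator for $j^4f$.
\end{proof}

Assume that $\mathcal F\ne\emptyset$, and choose $f_0\in\mathcal F$ for which $d=d(f_0)$ is least. Let $\mathcal X\subset\mathcal F$ be the set of formal solutions whose Gram entries satisfy all the polynomial relations satisfied by those of $f_0$. This set is closed, hence compact.

For $f\in\mathcal X$, the domain $\mathcal A_f$ is a quotient of $\mathcal A=\mathcal A_{f_0}$. A proper quotient would have smaller transcendence degree, so the quotient map is an isomorphism. We denote it by $b\mapsto b[f]$.

Put $\mathfrak h_f=\{Y\in T_oG:Y^R\mathcal A_f=0\}$. If a vector $Y$ annihilates $\mathcal A_f$ at $o$, then $(X_IY^Rb)(o)=(Y^RX_Ib)(o)=0$ for all $b\in\mathcal A_f$, and so $Y\in\mathfrak h_f$. It follows that the matrix $(X_ib)$, with $b\in\mathcal A_f$, has rank
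\[
r=3-\dim\mathfrak h_f
\]
both at $o$ and over the fraction field. Thus $r$ does not depend on $f\in\mathcal X$, and $r\le d$.

For $Y\in\mathfrak h_f$ there is a unique constant skew-symmetric $K\in\operatorname{End}\mathbb V$ with
\begin{equation}\label{eq:K}
Y^RX_If=KX_If\qquad(|I|\ge1).
\end{equation}
To see this, define $K$ by \eqref{eq:K} on a basis chosen among the $X_If$. Since $Y^R$ annihilates the Gram entries, $K$ is skew-symmetric and \eqref{eq:K} holds for all $I$. Applying $X_i$ then gives $X_iK=0$. If $c=-1$, we get $Y^Rf=Kf$. If $c=0$, then $Y^Rf-Kf$ is constant. So for a global immersion, $\mathfrak h_f$ has its earlier meaning.

\begin{lemma}\label{lem:rd}
Either $r=d=3$, or $r=d\le1$.
\end{lemma}

\begin{proof}
If $r=3$, then $d=3$. Let $r\le2$, and consider the triples $(f,Y,K)$ that satisfy \eqref{eq:K}, with $f\in\mathcal X$. They form a closed set. By compactness of $\mathcal X$, they satisfy $|K|\le\kappa|Y|$ for a constant $\kappa$.

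We claim that $K$ is nilpotent for some triple with $Y\ne0$. Suppose not. Take a triple with $Y\neq0$, and let $\mathcal Z$ be the set of triples whose $K$ has the same characteristic polynomial. Then $\mathcal Z$ is compact, because an unbounded sequence in $\mathcal Z$, divided by $|Y|$, would accumulate at a triple with $|Y|=1$ and $K$ nilpotent. Let $(f,Y,K)\in\mathcal Z$ maximize $|Y|$.

The series $b=|Y^R|^2-|Y|^2$ vanishes at $o$, and $\Delta b(o)>0$ by \eqref{eq:boch}. So its homogeneous term of lowest degree $m$ is positive somewhere. Choose coordinates in which $x_1^m$ has a positive coefficient in $b$. Order $\mathcal O$ by the sign of the first nonzero coefficient, for a graded monomial order in which $x_1^m$ comes first in degree $m$. Then $b>0$.

Adjoin the components $y_i=\la Y^R,X_i\ra$ to the algebra $\mathcal B$ of Lemma~\ref{lem:formal}. They satisfy the constant linear system that characterizes right-invariant fields, so $\mathcal B$ remains stable under the $X_i$. By the Artin--Lang theorem, there is a homomorphism $\varepsilon:\mathcal B\to\R$ with $\sum\varepsilon(y_i)^2>|Y|^2$.

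Let $\hat\varepsilon:\mathcal B\to\mathcal O$ be the associated Taylor homomorphism, defined by $X_I\hat\varepsilon(b')(o)=\varepsilon(X_Ib')$. It commutes with the $X_i$. Hence $f'=\hat\varepsilon(f)$ satisfies all differential polynomial equations satisfied by $f$. Moreover, \eqref{eq:K} holds for $f'$, the same $K$, and $Y'=\sum\varepsilon(y_i)X_i(o)$. After an isometry of $\mathbb V$ taking $f'(o)$ to $p_0$, we obtain a triple in $\mathcal Z$ with $|Y'|>|Y|$. This contradiction proves the claim.

Take a triple with $Y\ne0$ and $K$ nilpotent. If $c=0$, then $K=0$ and $|Y^R|$ is constant, contradicting \eqref{eq:boch}. So $c=-1$, and $K$ is a nonzero horospherical translation tangent to $f$.

The proof of Lemma~\ref{lem:horo} applies to formal solutions. Use an orthonormal frame whose first two vectors are proportional to $Y^R$ and $Z$, and take $\eta/a$ as first normal vector. Then $A=\diag(a,a,-2a)$, and $B\in S_0((Y^R)^\perp)$ has eigenvalues $0,\pm\rho$ with $\rho\ne0$. Hence
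\[
P=\diag(a^2,\ a^2+\rho^2,\ 4a^2+\rho^2).
\]
These eigenvalues are constant and distinct, so the frame is left-invariant and $\rho$ is constant. Thus $Q$ takes values in a circle, and $d\le1$ by Lemma~\ref{lem:formal}(a). Finally, if $r=0$, all Gram entries are constant and $d=0$. So $r=d$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $M^3$ be simply connected and as above. Then no open subset of $M^3$ has a minimal isometric immersion into $\Q_c^5$.
\end{proposition}

\begin{proof}
Otherwise $\mathcal F\ne\emptyset$, and we have the set $\mathcal X$, with $r=d$. Let $f\in\mathcal X$. Choose $u=(u_1,\dots,u_d)\in\mathcal A^d$ such that the differentials of the $u_l[f]$ at $o$ are independent. Then $u$ is a transcendence basis of $\mathcal A$. Each $b\in\mathcal A$ satisfies a polynomial relation $\Psi(u,b)=0$ with $\partial_b\Psi(u,b)\ne0$.

Complete $u[f]$ to a system of formal coordinates. Differentiating the relation shows that $b[f]$ does not depend on the remaining coordinates. So $b[f]=\beta(u[f])$, where $\beta$ is an algebraic, hence convergent, power series centered at $u[f](o)$.

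Apply this to the finitely many elements $X_iu_l$ and to the Gram entries with $|I|,|I'|\le3$. The former give an analytic system
\begin{equation}\label{eq:ode}
X_iu=\varphi_i(u),\qquad i=1,2,3,
\end{equation}
so $u[f]$ converges. The latter then converge too. They determine a linear first-order system for a basis chosen among the $X_If$ with $1\le|I|\le2$. So $f$ converges, and it is determined up to congruence by these Gram entries.

Next we show that every $f'\in\mathcal X$ close to $f$ is congruent to a small left translate of $f$. For each of our finitely many elements $b$, write $\Psi(u,y)=(y-\beta(u))\Psi_1(u,y)$, with $\Psi_1$ analytic. We have $\Psi_1(u[f],b[f])=\partial_b\Psi(u,b)[f]\ne0$, so some Taylor coefficient of this series is nonzero. By continuity, $\Psi_1(u[f'],b[f'])\ne0$ for $f'$ near $f$. Therefore $b[f']=\beta(u[f'])$.

In particular, $u[f']$ solves \eqref{eq:ode}. As $u[f]$ is a submersion at $o$, there is $g$ near $o$ with $u[f](g)=u[f'](o)$. Then $u[f']=u[f]\circ L_g$, where $L_g$ is left translation. Hence $f'$ is congruent to $f\circ L_g$.

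Cover the compact set $\mathcal X$ by finitely many such neighborhoods, centered at $f_1,\dots,f_m$. We see that all elements of $\mathcal X$ converge on a ball of fixed radius. Their analytic continuations, translated back to $o$, are congruent to elements of $\mathcal X$. So every element of $\mathcal X$ extends to a minimal isometric immersion of $G$.

Fix one of them, $f$, and let $G_f$ be as in the proof of Proposition~\ref{prop:four}. Every $f\circ L_g$ is congruent to some $f_i\circ L_{g'}$, with $g'$ in a fixed compact set. The elements $g''$ for which $f\circ L_{g''}$ is congruent to $f_i$ form at most one coset of $G_f$. Hence $G_f$ is cocompact.

If $d\le1$, then $\mathfrak h_f$ has codimension at most one, contradicting Theorem~\ref{thm:sym}. If $d=3$, then $G_f$ is discrete and cocompact, contradicting Theorem~\ref{thm:three}.
\end{proof}

\subsection{Proof of the Main Theorem}

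Suppose that $f$ is not totally geodesic. Then $P\ne0$, and $P$ has constant eigenvalues. We may restrict $f$ to any open subset.

By Proposition~\ref{prop:null}, either $P>0$, or $c=0$ and $f$ is locally a cylinder over a minimal immersion with trivial relative nullity. In the second case, local isometries of $M^n$ preserve the parallel distributions $\ker P$ and $(\ker P)^\perp$. So the base of the cylinder is locally homogeneous, and it has the same first normal spaces. We may therefore assume that $P>0$. By Theorem~\ref{thm:surf}, $n\ge3$.

On an open subset where the first normal spaces have constant dimension, Proposition~\ref{prop:red} shows that this dimension is two and that $f$ maps into $\Q_c^{n+2}$. By Theorem~\ref{thm:spiro}, we may assume that the domain of $f$ is an open subset of a simply connected homogeneous manifold. The shape operators of $f$ form a linearly independent Gauss pair. By the first assertion of Lemma~\ref{lem:gauss}, all Gauss pairs are then linearly independent. This contradicts Proposition~\ref{prop:four} if $n\ge4$, and Proposition~\ref{prop:three} if $n=3$. \qed

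\end{document}
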